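\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\def\d{\partial}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Coef}{Coef}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
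\numberwithin{equation}{section}

\begin{document}

\title[The strong DR/DZ equivalence and its converse]{On the strong DR/DZ equivalence without a flat unit, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong DR/DZ equivalence without the flat unit axiom and without semi-simplicity. We then prove its converse for all semi-simple cohomological field theories: the normal Miura transforms of the double ramification hierarchy are exactly the Dubrovin--Zhang hierarchies of the systems of classes that factor at separating nodes and agree with the given theory on compact type. In particular, the double ramification hierarchy is itself the Dubrovin--Zhang hierarchy of a partial cohomological field theory. The converse fails for some non-semi-simple theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

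\subsection{Cohomological field theories}
Fix a complex vector space $V$ with a basis $e_1,\dots,e_N$ and a nondegenerate symmetric form $\eta$. Repeated Greek indices are summed, and the degree of a class is half of its cohomological degree. We consider linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n};\CC)$, $2g-2+n>0$, and four conditions on them.
\begin{itemize}
\item[(S)] Each $c_{g,n}$ is $S_n$-equivariant.
\item[(G)] $\gl^*c_{g,n}=\eta^{\mu\nu}c_{g_1,n_1+1}(\cdot,e_\mu)\otimes c_{g_2,n_2+1}(\cdot,e_\nu)$ for every gluing map that creates a separating node.
\item[(U)] $c_{g,n+1}(\cdot,e_1)=\pi^*c_{g,n}$, where $\pi$ is the forgetful map, and $c_{0,3}(\cdot,\cdot,e_1)=\eta$.
\item[(L)] $\gl^*c_{g,n}=\eta^{\mu\nu}c_{g-1,n+2}(\cdot,e_\mu,e_\nu)$ for the map that creates a non-separating node.
\end{itemize}
A cohomological field theory (CohFT)~\cite{KM} satisfies all four. A \emph{partial CohFT}~\cite{LRZ} satisfies (S), (G), and the flat unit axiom (U). We call $c$ a \emph{weak CohFT} if it satisfies (S) and (G).

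A weak CohFT gives a commutative associative product on $V$ by $\eta(ab,v)=c_{0,3}(a,b,v)$. Its \emph{handle element} $\chi\in V$ is defined by letting $\eta(\chi,v)$ be the degree zero part of $c_{1,1}(v)$. For a CohFT we have $\chi=\eta^{\mu\nu}e_\mu e_\nu$, which is invertible in the semi-simple case. The potential of $c$ is
\[
F=\sum_{g,n}\frac{\eps^{2g}}{n!}\sum_{d_1,\dots,d_n\ge0}\int_{\oM_{g,n}}c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\prod_{i=1}^n\psi_i^{d_i}\,t^{\alpha_i,d_i}.
\]
For $\zeta=\sum_p\zeta^\alpha_pe_\alpha z^p\in V[[z]]$ put $\d_\zeta=\sum_p\zeta_p^\alpha\,\d/\d t^{\alpha,p}$. A series in $\eps$ alone is called a constant. Two weak CohFTs on $(V,\eta)$ \emph{agree on compact type} if their classes have the same restrictions to all $\cM^{\mathrm{ct}}_{g,n}$.

\subsection{Buryak's double ramification hierarchy}\label{sec:DR}
Let $\hA=\CC[[u^*_0]][u^*_{\ge1}][[\eps^2]]$ be the ring of differential polynomials, with $\d_xu_k^\alpha=u_{k+1}^\alpha$. Put $\deg u_k^\alpha=k$ and $\deg\eps=-1$. We write $\Deg$ for the grading operator, $\hA_k$ for the part of degree $k$, and $\hA_{\le k}=\prod_{j\le k}\hA_j$. For a system of maps $\theta\colon V^{\otimes n}\to H^*(\oM_{g,n+2})$ let
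\[
\langle\theta\rangle=\sum_{g\ge0,\,n\ge1}\frac{\eps^{2g}}{n!}\sum_{k_1,\dots,k_n}\prod_{j=1}^nu^{\alpha_j}_{k_j}\;\Coef_{b_1^{k_1}\cdots b_n^{k_n}}\int\lambda_g\DR_g\big(0,-{\textstyle\sum}b_j,b_1,\dots,b_n\big)\,\theta(\otimes_je_{\alpha_j}).
\]
The DR hierarchy~\cite{Bur} consists of derivations $X_\zeta$ of $\hA$ that commute with $\d_x$. These and the tau-symmetric densities $H_\zeta$ of~\cite{BDGR1} are linear in $\zeta\in V[[z]]$ and are given by
\[
X_{az^p}(u^\alpha)=\eta^{\alpha\mu}\d_x\langle\psi_1^p\,c(a,e_\mu,\cdot)\rangle,\qquad H_{az^p}=\langle\psi_1^p\,\pi^*c(a,\cdot)\rangle .
\]
Here $\pi$ forgets the second point, and $\pi^*c_{0,2}$ means $\eta$. We have written $H_\zeta$ so that it makes no use of (U). For every weak CohFT (see Section~\ref{sec:plus}) the flows commute, $X_\zeta$ has the Hamiltonian $\int H_{z\zeta}\,dx$ for the operator $\eta^{-1}\d_x$, and there are unique $\Omega_{\zeta,\zeta'}\in\hA_0$ without constant term such that
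\[
\d_x\Omega_{\zeta,\zeta'}=X_\zeta H_{\zeta'}=X_{\zeta'}H_\zeta .
\]
The normal coordinates are $\tilde u^\alpha=\eta^{\alpha\mu}H_{e_\mu}=u^\alpha+O(\eps^2)$.

\subsection{Normal Miura equivalence}
In the presence of a flat unit, the Dubrovin--Zhang (DZ) hierarchy~\cite{DZ,BPS} is the system satisfied by the series $\eta^{\alpha\mu}\d_{e_1}\d_{e_\mu}F$, with $t^{1,0}$ as the spatial variable. Buryak conjectured that it is Miura equivalent to the DR hierarchy. The strong form of the conjecture~\cite{BDGR1} also matches the tau functions. Blot, Lewa\'nski, and Shadrin~\cite{BLS} proved the strong form for semi-simple CohFTs. Blot, Sauvaget, and Shadrin~\cite{BSS} then established the master relation of~\cite{BLS}, which extends the result to all partial CohFTs. A recent account, with further observables, is~\cite{BLS26}.

All these results assume (U), and the spatial variable is defined by this axiom. We remove it.

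\begin{theorem}\label{thm:direct}
Let $c$ be a weak CohFT whose algebra $V$ has a unit. There is a unique $\xi\in V[[z]]$ with $X_\xi=\d_x$. There are series $\bu^\alpha,F^{\DR}\in\CC[[t,\eps]]$, which like $\xi$ depend only on the restriction of $c$ to compact type, and there is $P\in\hA_{\le-2}$ such that
\[
\d_\zeta\bu=(X_\zeta u)[\bu],\qquad \d_\zeta\d_{\zeta'}F^{\DR}=\Omega_{\zeta,\zeta'}[\bu],\qquad F=F^{\DR}+P[\bu],
\]
where $[\bu]$ denotes the substitution $u_k\mapsto\d_\xi^k\bu$.
\end{theorem}

Consequently, the series $w^\alpha\coloneqq\eta^{\alpha\mu}\d_\xi\d_{e_\mu}F$ are obtained from $\bu$ by the normal Miura transformation
\begin{equation}\label{eq:Miura}
w^\alpha=\tilde u^\alpha+\eta^{\alpha\mu}\d_xX_{e_\mu}P .
\end{equation}
This substitution is invertible and preserves each $\hA_{\le k}$. So all second derivatives of $F$ are differential polynomials in the $w_k=\d_\xi^kw$. In other words, the DZ hierarchy of $c$ exists, and it is the image of the DR hierarchy under~\eqref{eq:Miura}.

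The hypothesis on $V$ is necessary, since the linear part of the equation $X_\xi=\d_x$ says that $\xi(0)$ is a unit. Under (U) we have $\xi=e_1$, and $P$ is homogeneous of degree $-2$. In general the components of lower degree do occur, as the next theorem shows.

\subsection{The converse}
The DR hierarchy sees only the restriction of $c$ to compact type. The equivalence is therefore a constraint on the potentials of all theories with a given restriction. Our main result says that it is the only constraint.

\begin{theorem}[main theorem]\label{thm:main}
Let $c$ be a semi-simple CohFT or, more generally, a weak CohFT such that $V$ has a unit and $\chi$ is invertible. Up to additive constants:
\begin{enumerate}
\item The potentials of the weak CohFTs that agree with $c$ on compact type are exactly the series $F^{\DR}+P[\bu]$ with $P\in\hA_{\le-2}$. Equivalently, they are the series $F+P(w)$ with $P\in\hA_{\le-2}$.
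\item If $c$ satisfies \textup{(U)}, the potentials of the partial CohFTs that agree with $c$ on compact type are exactly the series $F+P(w)$ with
\begin{equation}\label{eq:flatP}
P\in\hA_{-2},\qquad \d P/\d w_0^1\in\CC\eps^2 .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the Miura transformation can be absorbed into the classes.

\begin{corollary}\label{cor:equal}
For every semi-simple CohFT $c$ there is a partial CohFT that agrees with $c$ on compact type and has the potential $F^{\DR}$, up to a constant. Its DZ hierarchy is equal to the DR hierarchy of $c$ in normal coordinates.
\end{corollary}

One has to give up (L) here, because the classification in~\cite{Tel} recovers a semi-simple CohFT from its restriction to smooth curves. It is natural to hope that Theorem~\ref{thm:main} holds with no assumption on $\chi$. This is false.

\begin{theorem}\label{thm:counter}
Let $c$ be the $k$-th tensor power of Witten's $3$-spin CohFT, with $k$ large enough. There is a linear form $\ell$ on $V$ such that $F+\eps^4\ell(w_2)$ is not, even up to a constant, the potential of a weak CohFT that agrees with $c$ on compact type.
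\end{theorem}

We do not determine which $P$ occur when $\chi$ is not invertible, and we do not treat F-CohFTs.

\subsection{Approach to the proofs and related work}
For Theorem~\ref{thm:direct} we adjoin a flat unit to $c$ and apply the theorem of~\cite{BLS,BSS}. The resulting equations differ from the DR hierarchy of $c$ by terms of lower degree, which we remove by diagonalizing an Euler vector field. The series $\xi$ plays the role of Teleman's vacuum vector~\cite{Tel}, but no vacuum axiom is imposed on the classes. Hierarchies of semi-simple Frobenius manifolds with a non-flat unit are studied by other methods in~\cite{LQZ}.

For Theorem~\ref{thm:main} we deform $c$ along vector fields given by graphs without bridges. They are modeled on the infinitesimal Givental action~\cite{FSZ}. Related deformations of CohFTs appear in~\cite{PZ,DSVV}, and reconstruction on compact type is the subject of~\cite{BRR}. The chains that preserve (U) resemble those in the relations of~\cite{LP}. Theorem~\ref{thm:counter} uses a fiberwise relation in the spirit of Getzler's~\cite{Get} and a nilpotence argument in the spirit of~\cite{Voe}.

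\subsection{Structure of the paper}
Sections~\ref{sec:direct}, \ref{sec:converse}, and~\ref{sec:counter} contain the proofs of Theorems~\ref{thm:direct}, \ref{thm:main}, and~\ref{thm:counter}. In Section~\ref{sec:AB} we add that the degree bounds in the generalized $A=B$ relations of~\cite{BLS} are optimal.

We intersect boundary strata by the rules of~\cite[Appendix A]{GP}. We also use Deligne's theorem~\cite[Corollaire 8.2.8]{Del}: a class on $\oM_{g,n}$ that vanishes on the complement of some boundary divisors is a sum of push-forwards from these divisors. Since $\lambda_g$ vanishes on the non-separating divisor, $\lambda_gc_{g,n}$ depends only on the restriction of $c_{g,n}$ to compact type.

\section{The equivalence without a flat unit}\label{sec:direct}

\subsection{The case of partial CohFTs}
Consider the string and dilaton operators
\[
\cS=\d_{e_1}-\sum_d t^{\alpha,d+1}\frac{\d}{\d t^{\alpha,d}},\qquad \cD=\d_{e_1z}-\sum_d t^{\alpha,d}\frac{\d}{\d t^{\alpha,d}}-\eps\frac{\d}{\d\eps}.
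\]
We use the following known results. The first two parts go back to~\cite{Bur,BDGR1,BDGR2,BGR}. The third is the theorem of~\cite{BLS,BSS}. For partial CohFTs see~\cite[Section 4]{BS} and~\cite{BLS26}.

\begin{theorem}\label{thm:known}
Let $c$ be a partial CohFT.
\begin{enumerate}
\item The DR hierarchy has the properties listed in Section~\ref{sec:DR}, and $X_{e_1}=\d_x$.
\item Let $\ev\colon\hA\to\CC[[t,\eps]]$ be evaluation at $x=0$ on the solution with initial value $u=xe_1$. There is a series $F^{\DR}$ with $\d_\zeta\d_{\zeta'}F^{\DR}=\ev\Omega_{\zeta,\zeta'}$. Its coefficient of $\eps^{2g}\prod t^{\alpha_i,d_i}$ is the integral of $c_{g,n}(\otimes e_{\alpha_i})$ against a multiple of $\lambda_g$ that does not depend on $c$. Modulo $\CC\eps^2$, both $F$ and $F^{\DR}$ are annihilated by $\cD+2$ and are mapped by $\cS$ to $\frac12\eta_{\alpha\beta}t^{\alpha,0}t^{\beta,0}$.
\item $F-F^{\DR}\in\ev(\hA_{-2})$.
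\end{enumerate}
\end{theorem}

Thus $\ev u$ and $w$ are related by a Miura transformation of degree $0$ that is the identity modulo $\eps^2$. The string and dilaton equations give
\begin{equation}\label{eq:ev}
\ev u^\alpha_k=\delta^\alpha_1\delta^1_k+t^{\alpha,k}+O(t^2)+O(\eps^2),\qquad \cD\circ\ev=\ev\circ\Deg .
\end{equation}
The same formulas hold for evaluation on $w$, and $\cS$ acts on differential polynomials in $w$ as $\d/\d w^1_0$. Both evaluations are injective. To see this, take the lowest order in $\eps$ and then the lowest Taylor term at the point $u_k=\delta_k^1e_1$.

\subsection{Weights}\label{sec:weights}
Give $\eps^2$ the \emph{weight} $3$, and give $t^{\alpha,d}$, $u^\alpha_d$, $w^\alpha_d$ the weight $1-d$. By dimension counting, the degree $k$ part of $c$ contributes the weight $k+3$ part of $F$, and $\d_{az^p}$ and $X_{az^p}$ raise weights by at least $p-1$. A monomial in $\hA_{\le k}$ of order $\eps^{2g}$ with $n$ factors has weight at least $g+n-k$. So $\hA_{\le k}$ has finitely many monomials of each weight. The substitutions used below do not lower weights. This justifies all manipulations with the infinite sums $\d_\zeta$ and $X_\zeta$.

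\subsection{Adjoining a unit}\label{sec:plus}
Let $c$ be a weak CohFT. Let $V^+$ be the orthogonal sum of $V$ and a plane with isotropic basis $\be,\bff$, where $\eta(\be,\bff)=1$. The value of $c^+_{g,n}$ on $v_1,\dots,v_k\in V$, on $j$ copies of $\bff$, and on $n-k-j$ copies of $\be$ is defined to be
\begin{itemize}
\item the pull-back of $c_{g,k}(v_1,\dots,v_k)$, if $j=0$ and $2g-2+k>0$;
\item $\eta(v_1,v_2)$, if $(g,k,j)=(0,2,0)$;
\item $1$, if $(g,k,j)=(0,0,1)$;
\item $0$ in all other cases.
\end{itemize}

\begin{lemma}
The system $c^+$ is a partial CohFT with the flat unit $\be$.
\end{lemma}

\begin{proof}
Axioms (S) and (U) are immediate. Call a side of a separating divisor trivial if it has genus $0$ and carries only copies of $\be$. A trivial side contributes only when $\bff$ is inserted at the node, and then it contributes $1$. In this case (G) follows from (U).

If neither side is trivial, inserting $\bff$ at the node gives zero, so only the $V$-part of $\eta^{-1}$ contributes. For $j>0$ both sides of (G) vanish. For $j=0$, forget the points that carry $\be$. If both sides remain stable, (G) is the pull-back of the axiom for $c$. Otherwise one side contributes $\eta$, which cancels $\eta^{-1}$, and (G) holds by definition.
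\end{proof}

We mark the objects associated with $c^+$ by a plus. Let $u,y,\hat y$ be the coordinates along $V,\be,\bff$. From now on $\zeta,\zeta'\in V[[z]]$. The definition of $c^+$ gives
\begin{equation}\label{eq:y}
X^+_\zeta y=0,\qquad X^+_{\be z}y=yy_1,\qquad X^+_{\bff z^p}(u,y,\hat y)=(0,0,y^py_1/p!).
\end{equation}
It also shows that $X^+_\zeta u$, $X^+_{\be z}u$, $H^+_\zeta$, and $H^+_{\be z}-y\hat y$ do not involve $\hat y$. Since $X^+_{\be z}\hat y=\d_xH^+_{\be z}$, the same is true of
\begin{equation}\label{eq:nohat}
\Omega^+_{\zeta,\zeta'},\qquad\Omega^+_{\zeta,\be z},\qquad\Omega^+_{\be z,\be z}-y^2\hat y .
\end{equation}
At $y=0$ the expressions $X^+_\zeta u$ and $H^+_\zeta$ become $X_\zeta u$ and $H_\zeta$. This proves the properties stated in Section~\ref{sec:DR}, with $\Omega_{\zeta,\zeta'}=\Omega^+_{\zeta,\zeta'}|_{y=0}$.

\subsection{Symmetries of the DR hierarchy}
Assume now that $V$ has a unit $e$.

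\begin{lemma}\label{lem:centralizer}
Let $Y=\sum_j Y(u_j^\alpha)\,\d/\d u_j^\alpha$ be a derivation of $\hA$ of degree $k\in\{0,1\}$ that commutes with all $X_\zeta$. If $k=0$, then $Y=0$. If $k=1$, then $Y=X_\zeta$ for a unique $\zeta$.
\end{lemma}

\begin{proof}
Define the leading part of a derivation by taking the lowest power of $\eps$ and then the terms with the fewest factors. The leading part of $X_{az^p}$ is the derivation $Z_{a,p}\colon u_j\mapsto\d_x^j(au^pu_1/p!)$. These derivations commute. At the point $o=\{u_j=\delta_j^1e\}$ we have $Z_{a,p}(u_j)=\delta_j^pa$. Hence a polynomial vanishes if all its iterated $Z$-derivatives vanish at $o$.

Let $Y\neq0$ have the leading part $\eps^{2g}Y_0$. Then $Y_0$ commutes with all $Z_{a,p}$. It is homogeneous both in the degree and in the number of factors, so $Y_0(u_j)$ is nonzero at $o$ for at most one $j$. Choose $a,p$ such that $Y'=Y_0-Z_{a,p}$ vanishes at $o$. Since $Y'$ commutes with all the $Z$, every iterated $Z$-derivative of $Y'(u_j)$ vanishes at $o$. Thus $Y_0=Z_{a,p}$. Comparing degrees gives $k+2g=1$, so $k=1$ and $g=0$.

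Now subtract $X_{az^p}$ from $Y$ and repeat. We obtain $\zeta$ such that $Y-X_\zeta=O(\eps^2)$, and then $Y-X_\zeta=0$ by what we have just shown. Uniqueness follows from the form of the leading parts.
\end{proof}

The derivation $X^+_{\be z}$ restricts to $y=0$ by~\eqref{eq:y}. So the lemma provides unique $\xi,\vartheta\in V[[z]]$ with
\begin{equation}\label{eq:theta}
X_\xi=\d_x,\qquad X_\vartheta=X^+_{\be z}\big|_{y=0}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:direct}}

\subsubsection{Step 1: restriction to the times of $c$}
On the locus $t^{\be,*}=0$ we have $\ev^+y_k=\delta_k^1$ by~\eqref{eq:y}. Let $s$ denote the substitution $y_k\mapsto\delta_k^1$. If $f(u,y)$ has degree $k$, then
\begin{equation}\label{eq:s}
s(f)\in f|_{y=0}+\hA_{\le k-1}.
\end{equation}
Let $\Sigma$ be the locus $t^{\be,*}=t^{\bff,*}=0$. For $f\in\hA$ put $\ev f=(\ev^+f)|_\Sigma$. This map is injective by~\eqref{eq:ev}. Put $\cL_k=\ev(\hA_{\le k})$ and $G=F^{\DR,+}|_\Sigma$. We claim that
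\begin{equation}\label{eq:FG}
F-G\in\cL_{-2}.
\end{equation}

By Theorem~\ref{thm:known}, $F^+-F^{\DR,+}=\ev^+P^+$ with $\deg P^+=-2$. This difference has no genus $0$ part, and $c^+$ vanishes on $\bff$ in positive genus. So the difference does not depend on $t^{\bff,p}$. After the substitution $s$, the flow $X^+_{\bff z^p}$ becomes $\d/\d\hat y_p$. Evaluation of differential polynomials in $u,\hat y$ on $t^{\be,*}=0$ is again injective. Hence $s(P^+)$ does not involve $\hat y$. Since $F^+|_\Sigma=F$, we get~\eqref{eq:FG}.

\subsubsection{Step 2: the Euler derivation}
Put $\Delta=\vartheta-\be z$ and
\[
\cE=\cD^++\d_\Delta=\d_\vartheta-\sum t\,\d_t-\eps\,\d_\eps .
\]
This vector field is tangent to $\Sigma$, and $[\cE,\d_\zeta]=\d_\zeta$. Under $\ev^+$ it corresponds to $\Deg+X^+_\Delta$. We have
\[
s\big((\Deg+X^+_\Delta)y_k\big)=s\big(ky_k-\d_x^k(yy_1)\big)=0 .
\]
Therefore $\Deg+X^+_\Delta$ and $X^+_\zeta$ descend along $s$ to derivations $E$ and $\tilde X_\zeta$ of $\hA$. Under $\ev$ these correspond to $\cE$ and $\d_\zeta$, so $[E,\tilde X_\zeta]=\tilde X_\zeta$.

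By~\eqref{eq:s}, $\tilde X_\zeta-X_\zeta$ has degree at most $0$. By~\eqref{eq:theta}, $X^+_\Delta u$ vanishes at $y=0$. Hence $E=\Deg+Y+(\text{terms of negative degree})$, where $Y$ has degree $0$ and $Y(\eps)=0$. The degree $1$ part of $[E,\tilde X_\zeta]=\tilde X_\zeta$ reads $[Y,X_\zeta]=0$. Lemma~\ref{lem:centralizer} gives $Y=0$. Thus $E-\Deg$ lowers the degree.

\subsubsection{Step 3: the solution $\bu$}
It follows that $E-k$ is invertible on $\hA_{\le k-1}$. So for each $f\in\hA_k$ there is exactly one element of $f+\hA_{\le k-1}$ annihilated by $E-k$. Denote it by $\sigma(u_k^\alpha)$ when $f=u_k^\alpha$. Since $\sigma(u_0)=u_0+O(\eps^2)$, this defines a substitution $\sigma$ on $\hA$. It is bijective on each $\hA_{\le k}$, it induces the identity on $\hA_{\le k}/\hA_{\le k-1}$, and $E\sigma=\sigma\Deg$.

For $f\in\hA_k$, the elements $\tilde X_\zeta\sigma f$ and $\sigma X_\zeta f$ both lie in $X_\zeta f+\hA_{\le k}$ and are annihilated by $E-k-1$. So they are equal. Put $f[\bu]=\ev\sigma f$. Then
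\begin{equation}\label{eq:intertwine}
\d_\zeta\big(f[\bu]\big)=(X_\zeta f)[\bu],\qquad \cE\big(f[\bu]\big)=(\Deg f)[\bu],\qquad\cL_k=\hA_{\le k}[\bu].
\end{equation}
With $\bu=u_0[\bu]$ we have $u_k[\bu]=\d_\xi^k\bu$, in accordance with the notation of the theorem.

\subsubsection{Step 4: the tau function}
By~\eqref{eq:nohat} and~\eqref{eq:s},
\begin{equation}\label{eq:ddG}
\d_\zeta\d_{\zeta'}G\in\Omega_{\zeta,\zeta'}[\bu]+\cL_{-1}.
\end{equation}
The dilaton equation gives $(\cE+1)(\cE+2)F^{\DR,+}=\d_\Delta^2F^{\DR,+}$ up to a constant. Restrict this to $\Sigma$ and use~\eqref{eq:nohat} together with $s(y_0)=0$. We obtain
\[
(\cE+1)(\cE+2)G=R[\bu]+\mathrm{const},
\]
where $R\in\hA_{\le0}$ has no constant term. Applying $\d_\xi^2$ and~\eqref{eq:ddG}, we find
\[
(\d_x^2R)[\bu]=(\cE-1)\cE\,\d_\xi^2G\in\cL_{-1}.
\]
Hence $R\in\hA_{\le-3}$, and we may define
\[
F^{\DR}=G-\big((\Deg+1)^{-1}(\Deg+2)^{-1}R\big)[\bu].
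\]
Then $\d_\zeta\d_{\zeta'}F^{\DR}$ lies in $\Omega_{\zeta,\zeta'}[\bu]+\cL_{-1}$ and is annihilated by $(\cE-1)\cE$. By~\eqref{eq:intertwine} it equals $\Omega_{\zeta,\zeta'}[\bu]$. Moreover, $F-F^{\DR}\in\cL_{-2}$ by~\eqref{eq:FG}. The constructions of $\xi$, $\bu$, and $F^{\DR}$ involve only the classes $\lambda_gc_{g,n}$. This completes the proof.\qed

\begin{remark}
Suppose that $c$ satisfies (U). Then $\xi=e_1$ and $\vartheta=e_1z$, and $G$ is the series $F^{\DR}$ of Theorem~\ref{thm:known}. The dilaton equation gives $R=0$, so the two meanings of $F^{\DR}$ agree.
\end{remark}

\section{Proof of the main theorem}\label{sec:converse}

\subsection{Strategy of proof}
Choose the basis so that $e_1=e$ is the unit of $V$. Let $c'$ agree with $c$ on compact type. Theorem~\ref{thm:direct} and~\eqref{eq:Miura} give $F'-F=P(w)+\mathrm{const}$, where $P\in\hA_{\le-2}$ has no constant term. If both theories satisfy (U), their dilaton and string equations give~\eqref{eq:flatP}.

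It remains to realize every such $P$. We construct vector fields on the space of weak CohFTs (Step 1) and find combinations of them that preserve (U) (Step 2). We show that they produce all monomials to leading order in the weight (Step 3), and we finish by successive approximation (Step 4).

\subsection{Step 1: vector fields}
A \emph{block} $B$ is a connected graph without bridges whose vertices have valence $2$ or $3$. A single loop is allowed. Some trivalent vertices may be declared \emph{rigid}. Each half-edge $h$ at a non-rigid vertex is decorated by some $f_h=a_hz^{p_h}\in V[z]$. The degree of $B$ is the number of edges plus $\sum p_h$.

Define classes $D_B(c)_{g,n}$ as follows. Distribute the $n$ legs and the genus $g-b_1(B)$ among the non-rigid vertices in all stable ways. Place the class of $c$ at each of these vertices, with $a_h\psi_h^{p_h}$ inserted at each half-edge $h$. Place $[\oM_{0,3}]$ at each rigid vertex. Push forward to $\oM_{g,n}$ and sum. These classes vanish on compact type, and their potential is
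\begin{equation}\label{eq:Phi}
\Phi_B(c)=\eps^{2b_1(B)}\prod_{v\text{ non-rigid}}\Big(\prod_{h\text{ at }v}\d_{f_h}\Big)F .
\end{equation}
We extend this notation to finite linear combinations $D$ of the $D_B$. Call $D$ \emph{flat} if $D(c)_{g,n+1}(\cdot,e)=\pi^*D(c)_{g,n}$ for all stable $(g,n)$ and all partial CohFTs $c$ with coefficients in a commutative $\CC$-algebra.

Let $\omega$ be the degree zero part of $c$.

\begin{lemma}\label{lem:flow}
Let $D$ be a combination of blocks of degree $k$, and let $c$ be a weak CohFT. There is a weak CohFT $c'$ that agrees with $c$ on compact type and satisfies
\[
c'=c+D(\omega)+(\text{classes of degree}>k).
\]
If $D$ is flat and $c$ satisfies \textup{(U)}, then $c'$ satisfies \textup{(U)}.
\end{lemma}

\begin{proof}
Pull $D_B(c)$ back to a separating divisor. No edge of $B$ is a bridge, so the intersection is transversal and the separating node arises by splitting a non-rigid vertex. Suppose that both parts of this vertex carry half-edges of $B$. Then one part carries exactly one of them. The new edge is in series with an edge of $B$, so it does not separate. Hence all of $B$ lies on one side of the node. Applying (G) at the split vertex, we get
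\[
\gl^*D(c)=\eta^{\mu\nu}\big(D(c)(\cdot,e_\mu)\otimes c(\cdot,e_\nu)+c(\cdot,e_\mu)\otimes D(c)(\cdot,e_\nu)\big).
\]
This is the linearization of (G), and it holds over any commutative $\CC$-algebra.

Let $\mathcal O$ be the ring of polynomial functions on the space of all systems satisfying (S). Let $I\subset\mathcal O$ be the ideal generated by the equations (G). The vector field $c\mapsto D(c)$ is a derivation of $\mathcal O$. The computation above, over $\mathcal O/I$, says that it preserves $I$. Grade $\mathcal O$ by total genus. Since $b_1(B)\ge1$, the derivation lowers this grading and is locally nilpotent. So its flow $c_\tau$ is defined for all $\tau$ and preserves (G). If $D$ is flat, the same argument applies to the ideal of (G) and (U), because $D$ vanishes in genus $0$.

Put $c'=c_1$. The derivative $dc_\tau/d\tau=D(c_\tau)$ vanishes on compact type and has degree at least $k\ge1$. Thus the degree zero part of $c_\tau$ remains $\omega$, and the degree $k$ part of the derivative is $D(\omega)$.
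\end{proof}

\subsection{Step 2: compatibility with the flat unit}
For $m=2,3$, an \emph{$m$-family} is a system of maps $Y_{g,n}\colon V^{\otimes n}\to H^*(\oM_{g,n+m})$. The last $m$ points are its \emph{ends}, and $\psi,\psi'$ are the $\psi$-classes at the first two ends. Write $c[a_1,\dots,a_m]$ for $c$ with the $a_i$ inserted at the ends. For a $2$-family $Y'$, let $Y'\circ Y$ be obtained by gluing the second end of $Y'$ to the first end of $Y$, summed over all distributions of genus and legs.

Call $Y$ \emph{flat} if $Y_{g,n+1}(\cdot,e)=\pi^*Y_{g,n}$ for all $g,n$, where the unstable term $Y_{0,0}$ of a $2$-family is $0$. The pull-back of a boundary push-forward under $\pi$ is the sum over all placements of the new leg at a vertex. Hence gluing flat families along a graph gives classes compatible with $\pi^*$.

For families $Y[a]$ that depend linearly on $a\in V$, define
\begin{align*}
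(TY)[a]&=\psi\,Y[a]-\eta^{\mu\nu}c[a,e_\mu]\circ Y[e_\nu],\\
U[a]&=(\psi+\psi')\,c[a,e]-\eta^{\mu\nu}c[a,e_\mu]\circ c[e_\nu,e].
\end{align*}
Finally, put
\[
Y_0[a]=c[a,e],\qquad Y_{2p+1}=T^pc[\,\cdot\,,e,e]\quad(p\ge0),\qquad Y_{2p}=T^{p-1}U\quad(p\ge1).
\]

\begin{lemma}\label{lem:flat}
Let $c$ be a partial CohFT. Then $Y_d[a]$ is flat for $d\ge1$, and $Y_0[a]$ is flat if $\eta(a,e)=0$.
\end{lemma}

\begin{proof}
The family $c[a,e,e]$ is flat. The family $c[a,b]$ fails to be flat only through the term $c_{0,3}(e,a,b)=\eta(a,b)$.

Let $\iota,\iota'$ be the sections of $\pi$ given by the first two ends, and suppose that all $Y[a]$ are flat. We have $\psi\,\pi^*Y=\pi^*(\psi Y)+\iota_*Y$. So inserting $e$ in $\psi Y[a]$ gives the pull-back plus $\iota_*Y[a]$. Inserting $e$ in $\eta^{\mu\nu}c[a,e_\mu]\circ Y[e_\nu]$ gives the pull-back plus the term in which the new leg is the only leg at the first vertex and this vertex has genus $0$. That term is also $\iota_*Y[a]$, so the two corrections cancel in $TY$.

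In the same way, both summands of $U[a]$ produce the correction $\iota_*c[a,e]+\iota'_*c[a,e]$. In the unstable case $TY$ and $U$ vanish on $\oM_{0,3}$, because they have positive degree.
\end{proof}

\subsection{Step 3: the leading order}
Restriction to a rational curve with $g$ elliptic tails shows that $\omega_{g,n}(v_1,\dots,v_n)=\eta(v_1\cdots v_n,\chi^g)$. So $\omega$ is a partial CohFT with the flat unit $e$. Its potential is $F^\omega=\eta(e,F^{\mathrm{WK}})$, where the Witten--Kontsevich potential $F^{\mathrm{WK}}$ is evaluated in the algebra $V$, at the times $t^{\alpha,d}e_\alpha$ and with $\eps^2\chi$ in place of $\eps^2$.

By~\cite{Wit,Kon}, the derivatives of $F^{\mathrm{WK}}$ of order at least $2$ are the differential polynomials of the KdV hierarchy. The linear part of the $p$-th KdV flow is $C_p\eps^{2p}w_{2p+1}$, where $C_p^{-1}=4^p(2p+1)!!$. Let $\bar w$ be the DZ coordinates of $\omega$. For $m\ge2$ and $p=\sum p_i$ we obtain
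\begin{equation}\label{eq:KdV}
\d_{a_1z^{p_1}}\cdots\d_{a_mz^{p_m}}F^\omega=C_{p_1}\cdots C_{p_m}\,\eps^{2p}\,\eta\big(a_1\cdots a_m\chi^p,\bar w_{2p+m-2}\big)+\cdots .
\end{equation}
The right hand side has degree $m-2$, and the omitted monomials have at least two factors. By~\eqref{eq:Phi}, we may regard $\Phi_D(\omega)$ as a differential polynomial. For a block of degree $k$ with $j$ rigid vertices, it has weight $k+3$ and degree $-2-j$.

\begin{lemma}\label{lem:onto}
Let $\chi$ be invertible. Every $P\in\hA_{\le-2}$ of weight $k+3$ without constant term equals $\Phi_D(\omega)$ for some combination $D$ of blocks of degree $k$. If $P$ satisfies~\eqref{eq:flatP}, then $D$ can be chosen flat.
\end{lemma}

\begin{proof}
Put $p=\lfloor d/2\rfloor$. The family $Y_d[a]$ is a combination of chains of degree $p$. Its one-vertex term is $c[a,e]$, $\psi^pc[a,e,e]$, or $\psi^{p-1}(\psi+\psi')c[a,e]$. By~\eqref{eq:KdV}, its potential for $c=\omega$ is
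\[
\kappa_d\,\eps^{2p}\,\eta(a\chi^p,\bar w_d)+(\text{monomials with at least two factors}).
\]
Here $\kappa_d$ equals $1$, $C_p$, or $C_p+C_{p-1}C_1$, respectively, so $\kappa_d>0$.

Let $M=\eps^{2g}\prod_{i=1}^nw^{\alpha_i}_{d_i}$ be a monomial of weight $k+3$, with $n\ge1$ and $j=2g-2-\sum d_i\ge0$. Put $p_i=\lfloor d_i/2\rfloor$. Since $\chi$ is invertible, we can choose $a_i$ such that $\kappa_{d_i}\eta(a_i\chi^{p_i},\cdot)$ is the coordinate with index $\alpha_i$.

Arrange the families $Y_{d_i}[a_i]$ and $j$ rigid vertices in a cycle, using two ends of each. Let $r$ be the number of odd $d_i$. There remain $r+j$ free ends. This number is even, and we join the free ends in pairs. The result is a combination $D$ of blocks with $2b_1=2+r+j$. We have $2b_1+2\sum p_i=2g$, and the degree of the blocks is $g-1+n+j=k$. Therefore
\begin{equation}\label{eq:triangular}
\Phi_D(\omega)=M+(\text{monomials of the same weight and degree with more factors}).
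\end{equation}
There are finitely many monomials of this weight, so descending induction on $n$ proves the first claim.

Condition~\eqref{eq:flatP} says that $P$ is a combination of monomials with $j=0$ that either do not contain $w^1_0$ or equal $\eps^2w_0^1$. For a monomial of the first kind, $\eta(a_i,e)=0$ whenever $d_i=0$, so $D$ is flat by Lemma~\ref{lem:flat}. For $\eps^2w^1_0$ the block is a single loop. The failure of flatness of $Y_0$ then shows only on $\oM_{1,1}$, where no condition is imposed, so $D$ is flat again.

For flat $D$, the usual proof of the string equation gives $\cS\Phi_D(\omega)\in\CC\eps^2$. Hence all monomials in~\eqref{eq:triangular} satisfy~\eqref{eq:flatP}, and the induction runs within this class.
\end{proof}

\subsection{Step 4: successive approximation}
Let $P\in\hA_{\le-2}$ have no constant term. We construct weak CohFTs $c^{(k)}$, $k\ge1$, that agree with $c$ on compact type and whose potentials satisfy
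\[
F+P(w)=F^{(k)}+P_k(w)+\mathrm{const}.
\]
Here $P_k\in\hA_{\le-2}$ has no constant term and has weight at least $k+3$. By Section~\ref{sec:weights} we can start with $c^{(1)}=c$ and $P_1=P$.

Given $c^{(k)}$, apply Lemma~\ref{lem:onto} to the weight $k+3$ part of $P_k$. Apply Lemma~\ref{lem:flow} to the resulting $D$ and to $c^{(k)}$, and call the outcome $c^{(k+1)}$. By Theorem~\ref{thm:direct}, $F^{(k+1)}-F^{(k)}=R(w)+\mathrm{const}$ for some $R\in\hA_{\le-2}$ without constant term. By Lemma~\ref{lem:flow}, the same difference equals $\Phi_D(\omega)$ plus terms of higher weight.

Since $\xi=e+O(z)$, the series $w_d$ equals $\bar w_d$ plus terms of higher weight. Evaluation on $\bar w$ is injective. Therefore $R$ and $P_k$ agree in all weights up to $k+3$, and we put $P_{k+1}=P_k-R$.

The difference $c^{(k+1)}-c^{(k)}$ has degree at least $k$. So the sequence stabilizes on each $\oM_{g,n}$. Its limit is a weak CohFT with the potential $F+P(w)$, up to a constant.

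If $c$ satisfies (U) and $P$ satisfies~\eqref{eq:flatP}, we take $D$ flat at each step. Then $c^{(k+1)}$ satisfies (U), so $R$ and $P_{k+1}$ satisfy~\eqref{eq:flatP}, and the induction continues. This proves Theorem~\ref{thm:main}.\qed

\medskip

By Theorem~\ref{thm:known}, $F^{\DR}-F$ is a differential polynomial in $w$ that satisfies~\eqref{eq:flatP}. Corollary~\ref{cor:equal} follows.

\section{A counterexample in the non-semi-simple case}\label{sec:counter}

Witten's $3$-spin CohFT $W$ lives on a plane with basis $1,\varphi$, see~\cite{PPZ}. We only need that $1$ is a flat unit and that
\begin{equation}\label{eq:W}
\varphi^2=0,\qquad\eta^{\mu\nu}W_{0,4}(\varphi,\varphi,\varphi,e_\mu)\,e_\nu=\tfrac13[\mathrm{pt}]\cdot1 .
\end{equation}
Let $c=W^{\otimes k}$. Let $\varphi_j$ be the vector with $\varphi$ in the $j$-th factor and $1$ elsewhere, and put $v=\varphi_1\cdots\varphi_k$.

\subsection{A class that vanishes on smooth fibers}
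Let $h,m\ge1$, and let $p$ be one of the marked points of $\oM_{h,m}$. Add four points, labeled $1,2,3,4$. Write $D_I$ for the divisor with a rational tail that carries exactly the points in $I$. Consider the stratum
\[
Z=D_{123}\cap D_{1234}\cap D_{1234p}\cong\oM_{h,m}\times\oM_{0,4}.
\]
Identify $D_{12}$ with $\oM_{h,m+3}$, with added points $*,3,4$, and let $\iota$ be its inclusion. On this space put
\[
\Delta_{ij}=\sum_{I\ni i,j}D_I,\qquad\theta_{ij}=\Delta_{ij}-\Delta_{ip}-\Delta_{jp},\qquad K=\theta_{*3}\Delta_{4p}-2\theta_{34}\Delta_{*p}.
\]
Let $\rho\in H^6(\oM_{h,m+4})$ be the $S_4$-average of $2h[Z]-\iota_*K$.

\begin{lemma}\label{lem:rho}
The class $\rho$ vanishes on the fibers of $\oM_{h,m+4}\to\oM_{h,m}$ over $\cM_{h,m}$.
\end{lemma}

\begin{proof}
The fiber $X$ over a smooth curve $C$ is a smooth projective variety with a birational map to $C^4$. The exceptional divisors are the $D_I$ with $|I|\ge3$, and $H^2(X)$ is the direct sum of their span and $H^2(C^4)$. By Poincar\'e duality, it suffices to pair $2h[Z]-\iota_*K$ with an $S_4$-invariant class $b\in H^2(X)$.

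Let $a$ be the coefficient of $D_{123}$ in $b$. Let $b'\in H^1(C)^{\otimes2}$ be the K\"unneth component of $b$ for a pair of added points; it is the same for all pairs. The curve $Z\cap X$ is contracted in $C^4$. It has degree $-1$ on $D_{123}$ and degree $0$ on the other exceptional divisors. So $b\cdot Z=-a$.

On the fiber of $D_{12}$, the class $\Delta_{ip}$ is the pull-back of a point of $C$. The class $\theta_{ij}$ is the pull-back of the $H^1\otimes H^1$ component $\theta$ of the diagonal, and $\int_{C^2}\theta^2=-2h$. Among the exceptional divisors, only $D_{123}$ and $D_{124}$ acquire $H^1\otimes H^1$ components on $D_{12}$, where they become $D_{*3}$ and $D_{*4}$. So the components of $\iota^*b$ for the pairs $(*,3)$ and $(3,4)$ are $2b'+a\theta$ and $b'$. Hence
\[
b\cdot\iota_*K=\int_{C^2}(2b'+a\theta)\theta-2\int_{C^2}b'\theta=-2ha=b\cdot2h[Z].\qedhere
\]
\end{proof}

\subsection{A vanishing statement}
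Denote the marked point of $\oM_{2,1}$ by $p$.

\begin{lemma}\label{lem:vanish}
Let $\beta\in H^*(\oM_{2,1})$ pull back to zero on $\oM_\Gamma$ for every stable graph $\Gamma$ in which $p$ lies on a vertex of genus $0$. If $k$ is large enough, then $\beta\cdot c'_{2,1}(v)=0$ for every weak CohFT $c'$ that equals $c$ in genus $0$.
\end{lemma}

\begin{proof}
For $0\le l\le k$ put
\[
\gamma_l=c'_{2,1+4l}\big(\varphi_{l+1}\cdots\varphi_k,\ \varphi_1^{\otimes4},\dots,\varphi_l^{\otimes4}\big),
\]
where the first vector is inserted at $p$. Let $\Gamma$ be a stable graph of $\oM_{2,1}$. A \emph{$\Gamma$-term} is the push-forward to $\oM_{2,1}$ of a class $\alpha\cdot\gamma_l|_{\oM_{\Gamma'}}$, where $\Gamma'$ is obtained by distributing the $4l$ added legs among the vertices of $\Gamma$. Thus $c'_{2,1}(v)=\gamma_0$ is a term for the trivial graph. If $p$ lies on a vertex of genus $0$, then $\beta$ annihilates every $\Gamma$-term.

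Suppose that $p$ lies on a vertex of $\Gamma$ of genus $h\ge1$ and valence $m$. We show that, for large $k$, a $\Gamma$-term is a finite sum of terms for graphs with one more edge. The new data $l,\alpha$ will not depend on $k$ or $c'$. Since $\Gamma$ has at most four edges, this proves the lemma.

Add the next four points to the vertex that carries $p$. Let $q$ forget them. Let $r$ be the map to $\oM_{h,m+4}$ that retains only this vertex and forgets the points added earlier. We claim that
\begin{equation}\label{eq:step}
q_*\big(r^*\rho\cdot\gamma_{l+1}\big)=\tfrac{2h}3\,\gamma_l\qquad\text{on }\oM_{\Gamma'}.
\end{equation}
As $\gamma_{l+1}$ is symmetric in the new points, we may replace $\rho$ by $2h[Z]-\iota_*K$.

The class $r^*\iota_*K$ is pushed forward from divisors with a rational tail that carries the points $1,2$ and some earlier points. The earlier points have $1$ in the $(l+1)$-st tensor factor. So $\gamma_{l+1}$ vanishes on these divisors, by (G) and $\varphi^2=0$.

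Now consider a component of $r^{-1}(Z)$ and apply (G) at the three nodes. By~\eqref{eq:W}, the $(l+1)$-st factor of the tail contributes $\frac13[\mathrm{pt}]$, pulled back from $\oM_{0,4}$, and passes $\varphi$ on to the genus $h$ side. In all other factors the four new points carry the flat unit. So $\gamma_{l+1}$ restricts to $\frac13[\mathrm{pt}]\cdot q^*\gamma_l$. The cycle $\oM_{h,m}\times\mathrm{pt}\subset Z$ is a section over $\oM_{h,m}$, so its pull-back under $r$ has degree one on the fibers of $q$. This proves~\eqref{eq:step}.

Iterate~\eqref{eq:step} $L$ times. Up to a nonzero factor, $\gamma_l$ is the push-forward of $\gamma_{l+L}\prod_{j=1}^Lr_j^*\rho$, where $r_j$ retains the $j$-th new group of four points. Over $\cM_{h,m}$ the map that forgets all added points is smooth and proper. By Lemma~\ref{lem:rho}, each $r_j^*\rho$ lies in the first step of its Leray filtration. This filtration is multiplicative, so the product vanishes over $\cM_{h,m}$ once $L>2\dim\cM_{h,m}$. By Deligne's theorem, the product is a sum of push-forwards from divisors that lie over the boundary of $\oM_{h,m}$. These give the required terms.
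\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
The strata of $\oM_{2,1}$ with $p$ on a vertex of genus $0$ have dimension at most $2$, and four of them have dimension $2$. In these four, the vertex carrying $p$ has, respectively,
\begin{itemize}
\item[$S_1$:] two loops;
\item[$S_2$:] two edges to one vertex of genus $1$;
\item[$S_3$:] a loop and an edge to a vertex of genus $1$;
\item[$S_4$:] edges to two vertices of genus $1$.
\end{itemize}
Let $\gl\colon\oM_{1,2}\times\oM_{1,1}\to\oM_{2,1}$ be the gluing map, and put
\[
\beta_1=\gl_*(\psi_p\otimes1),\quad\beta_2=\gl_*(1\otimes\lambda_1),\quad\beta_3=\gl_*(\lambda_1\otimes1),\quad\beta_4=\lambda_2 .
\]

We claim that $\beta_i\cdot S_j=0$ for $i>j$ and that $\beta_i\cdot S_i\ne0$. The class $\lambda_2$ is nonzero only on $S_4$. The stratum $S_1$ meets $\gl$ transversally in copies of $\oM_{0,4}$. There $\psi_p$ is positive and both sides are nodal. The stratum $S_2$ meets $\gl$ transversally in a curve along which only the second factor varies. Finally, $\lambda_1\otimes1$ vanishes on $S_3$ for the branch of $\gl$ that contains $S_3$. The other branch meets $S_3$ transversally in a curve along which the elliptic component on the side of $p$ varies. This proves the claim.

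Hence some class $\beta=\psi_p^2+\sum r_i\beta_i$, with $r_i\in\mathbb Q$, satisfies the hypothesis of Lemma~\ref{lem:vanish}. Let $c'$ agree with $c$ on compact type. Then
\[
\int\psi_p^2\,c'_{2,1}(v)=-\sum_i r_i\int\beta_i\,c'_{2,1}(v).
\]
By (G), the right hand side is determined by the genus $1$ potential of $c'$ and by the classes $\lambda_gc'_{g,n}=\lambda_gc_{g,n}$. Now take $\ell$ with $\ell(v)\neq0$. Adding $\eps^4\ell(w_2)$ to $F$ leaves the genus $1$ potential unchanged. By~\eqref{eq:ev}, it changes the left hand side by $\ell(v)$. So this series is not the potential of any such $c'$.\qed

\section{The degree bounds in the \texorpdfstring{$A=B$}{A=B} relations}\label{sec:AB}

Consider the classes $B^m_{g,n}\in R^*(\oM_{g,n+m})[a_1,\dots,a_n]$ of~\cite{BS,BLS}, and call the last $m$ points frozen. The generalized $A=B$ relations bound by $2g-2+m$ the degree of $B^m_{g,n}$ for $m\ge2$, and of $B^m_{g,n}-A^m_{g,n}$ for $m=0,1$. Here $A^m_{g,n}$ has terms only above this degree. The relations were proved in the Gorenstein quotient in~\cite{BLS} and in general in~\cite{BSS}.

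Call a separating divisor a \emph{tail divisor} if one of its sides carries all frozen points and has genus $g_0$ with $2g_0-2+m\ge0$. Push-forwards of tautological classes from tail divisors span a graded ideal $\cT$. In the definition of $B^m_{g,n}$, the root of every nontrivial tree carries all frozen points and satisfies this inequality. So the coefficient of $\prod a_i^{d_i}$ in $B^m_{g,n}$ is congruent to $\prod\psi_i^{d_i}$ modulo $\cT$.

\begin{theorem}
Let $n\ge1$ and $2g-2+m\ge0$. The coefficients of $B^m_{g,n}$ of degree at most $2g-2+m$ are linearly independent in the Gorenstein quotient, even modulo $\cT$. In particular, all the degree bounds above are equalities.
\end{theorem}

\begin{proof}
We may multiply a homogeneous relation by a power of $\psi_1$. So it suffices to find, for each $(d_i)$ with $\sum d_i=2g-2+m$, a tautological class that pairs trivially with $\cT$ and detects $\prod\psi_i^{d_i}$ and no other monomial.

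We use three facts about $\DR_h=\DR_h(b,-b,0,\dots,0)$ on $\oM_{h,3+r}$.
\begin{itemize}
\item Its integral against a tautological class is a polynomial in $b$ of degree at most $2h$~\cite{BR}.
\item On a separating divisor it restricts to a product of two DR cycles~\cite{BSSZ}.
\item $\int\DR_h\,\psi_3^{2h+r}$ is the coefficient of $z^{2h}$ in $S(bz)^2/S(z)$, where $S(z)=\frac{\sinh(z/2)}{z/2}$~\cite[Theorem 1]{BSSZ}.
\end{itemize}
Let $Q_h$ be the $2h$-th finite difference of $\DR_h$ in $b$. Then $\int Q_h\psi_3^{2h+r}\ne0$. Moreover, $Q_h$ pairs trivially with tautological classes on any divisor that separates a part of positive genus from both of the first two points.

Take vertices $v_1,\dots,v_n$. The vertex $v_i$ carries two \emph{main} half-edges, the leg $i$, and $r_i$ \emph{extra} half-edges. Its genus $h_i$ is given by $d_i=2h_i+r_i$. For $m\ge2$, join the main half-edges into a path whose two ends are frozen legs. For $m\le1$, join them into a cycle.

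Let $m'$ be the number of frozen legs not yet used, and let $o$ be the number of odd $d_i$. We have $o\equiv m'\pmod2$ and $m'\le\sum d_i$, so we can choose the $r_i$ with $\sum r_i=\max(o,m')$. Use $m'$ of the extra half-edges as frozen legs, and join the others in pairs by chords. If there are chords, then all $r_i\le1$, so no chord is a loop. The resulting graph has genus $g$. Put $Q_{h_i}$ at $v_i$, with $\pm b$ at the main half-edges, and push forward. For dimensional reasons this class detects only $\prod\psi_i^{d_i}$.

No edge of the graph defines a tail divisor. So a tail divisor meets the stratum only by splitting a vertex. The new edge cannot lie on the path or on the cycle, so one part of the split vertex has no main half-edge. If this part has positive genus, the contribution vanishes. If it has genus $0$, it carries an extra half-edge by stability. A chord would make the new edge non-separating. Otherwise the new edge cuts off a rational component with a frozen leg. For $m\ge2$ it then separates frozen points, and for $m=1$ it has $g_0=0$. In neither case does it define a tail divisor. Hence our class pairs trivially with $\cT$.
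\end{proof}

\begin{thebibliography}{00}

\bibitem{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin. On the strong DR/DZ equivalence conjecture. arXiv:2405.12334.

\bibitem{BLS26} X.~Blot, D.~Lewa\'nski, S.~Shadrin. Beyond descendants: integrable observables for cohomological field theories. arXiv:2605.22236.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin. The master relation for polynomiality and equivalences of integrable systems. Bull. Lond. Math. Soc. 57 (2025), 599--604.

\bibitem{BRR} G.~Borot, S.~Ragni, P.~Rossi. Reconstruction of F-cohomological field theories on moduli of compact type. arXiv:2604.07270.

\bibitem{Bur} A.~Buryak. Double ramification cycles and integrable hierarchies. Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem{BDGR1} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi. Tau-structure for the double ramification hierarchies. Comm. Math. Phys. 363 (2018), 191--260.

\bibitem{BDGR2} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi. Integrable systems of double ramification type. Int. Math. Res. Not. 2020, no. 24, 10381--10446.

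\bibitem{BGR} A.~Buryak, J.~Gu\'er\'e, P.~Rossi. DR/DZ equivalence conjecture and tautological relations. Geom. Topol. 23 (2019), 3537--3600.

\bibitem{BPS} A.~Buryak, H.~Posthuma, S.~Shadrin. A polynomial bracket for the Dubrovin--Zhang hierarchies. J. Differential Geom. 92 (2012), 153--185.

\bibitem{BR} A.~Buryak, P.~Rossi. Double ramification cycles and quantum integrable systems. Lett. Math. Phys. 106 (2016), 289--317.

\bibitem{BS} A.~Buryak, S.~Shadrin. Tautological relations and integrable systems. \'Epijournal G\'eom. Alg\'ebrique 8 (2024), Art. 12.

\bibitem{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine. Integrals of $\psi$-classes over double ramification cycles. Amer. J. Math. 137 (2015), 699--737.

\bibitem{Del} P.~Deligne. Th\'eorie de Hodge, III. Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{DSVV} V.~Dotsenko, S.~Shadrin, A.~Vaintrob, B.~Vallette. Deformation theory of cohomological field theories. arXiv:2006.01649.

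\bibitem{DZ} B.~Dubrovin, Y.~Zhang. Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants. arXiv:math/0108160.

\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine. Tautological relations and the $r$-spin Witten conjecture. Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 621--658.

\bibitem{Get} E.~Getzler. Intersection theory on $\oM_{1,4}$ and elliptic Gromov--Witten invariants. J. Amer. Math. Soc. 10 (1997), 973--998.

\bibitem{GP} T.~Graber, R.~Pandharipande. Constructions of nontautological classes on moduli spaces of curves. Michigan Math. J. 51 (2003), 93--109.

\bibitem{Kon} M.~Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{KM} M.~Kontsevich, Yu.~Manin. Gromov--Witten classes, quantum cohomology, and enumerative geometry. Comm. Math. Phys. 164 (1994), 525--562.

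\bibitem{LQZ} S.-Q.~Liu, H.~Qu, Y.~Zhang. Legendre transformations of a class of generalized Frobenius manifolds and the associated integrable hierarchies. arXiv:2411.15496.

\bibitem{LRZ} S.-Q.~Liu, Y.~Ruan, Y.~Zhang. BCFG Drinfeld--Sokolov hierarchies and FJRW-theory. Invent. Math. 201 (2015), 711--772.

\bibitem{LP} X.~Liu, R.~Pandharipande. New topological recursion relations. J. Algebraic Geom. 20 (2011), 479--494.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine. Relations on $\oM_{g,n}$ via $3$-spin structures. J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem{PZ} R.~Pandharipande, D.~Zvonkine. Cohomological field theories with non-tautological classes. Ark. Mat. 57 (2019), 191--213.

\bibitem{Tel} C.~Teleman. The structure of 2D semi-simple field theories. Invent. Math. 188 (2012), 525--588.

\bibitem{Voe} V.~Voevodsky. A nilpotence theorem for cycles algebraically equivalent to zero. Int. Math. Res. Not. 1995, no. 4, 187--198.

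\bibitem{Wit} E.~Witten. Two-dimensional gravity and intersection theory on moduli space. Surveys in Differential Geometry 1 (1991), 243--310.

\end{thebibliography}
\end{document}
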